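# A Short Proof That Rank Bounds Injectivity Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of White's theorem that the injectivity radius of a closed hyperbolic 3-manifold is bounded above in terms of the rank $n$ of its fundamental group. The proof yields the explicit bound $6n$.

## 1. Introduction

By Mostow rigidity, the fundamental group of a closed hyperbolic 3-manifold $M$ determines its metric, and one would like to read geometric quantities off the group. The **injectivity radius** $\operatorname{inj}(M)$ is half the length of a shortest homotopically nontrivial loop. The **rank** of a group is the size of a smallest generating set. White [W] proved that $\operatorname{inj}(M)$ is less than a constant $R_n$ depending only on $n=\operatorname{rank}\pi_1(M)$.

His theorem also follows from freeness criteria for groups acting on hyperbolic spaces. Gromov stated such a criterion with a logarithmic bound [G1, 5.3.A]. He later noted that his argument gives a bound of order $n\log n$, and left the logarithmic one as a conjecture [G2, §2.4]. (We rely on [B] and [KW] for accounts of Gromov's arguments.) Kapovich and Weidmann [KW] gave a proof by Nielsen methods, and Arzhantseva [A] gave one using graphs. Avramidi and Delzant [AD] obtained the order $n\log n$ from an algorithm in the group ring; see also [F, Theorem 1.1].

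Our proof runs as follows. Take an almost shortest graph carrying $\pi_1(M)$, and lift a relation to a closed polygon in upper half-space. Surround the lowest point of the polygon by $2n-1$ concentric hemispherical shells. If $\operatorname{inj}(M)$ is large, the polygon leaves this region in both directions, along an arc that embeds in the graph. The graph has at most $2n-2$ vertices, so the arc has no corner in one of the shells. It therefore crosses that shell along two geodesic segments. These pass close to each other, and joining them lets us shorten the graph. This gives:

**Theorem 4.0.** *If $M$ is a closed hyperbolic 3-manifold and $\operatorname{rank}\pi_1(M)=n>1$, then $\operatorname{inj}(M)<6n$.*

As in [W], residual finiteness then yields:

**Corollary 4.1.** *Every closed hyperbolic 3-manifold has finite covers whose fundamental groups have arbitrarily large rank.*

The closest earlier work is [W]. From it we take the use of carrier graphs, the placement of a lifted relation in a horoball, and the idea of a short cut. The exchange move of section 2 is White's cut-and-paste, and has a combinatorial counterpart in [AO]. Almost minimizers are used in [KW]. We claim no novelty for section 2, although we prove everything in it.

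The simplification comes from the pigeonhole argument on shells, which replaces White's recursively defined length scales and his induction on long edges. We need no exact minimizer, no analysis of angles at vertices, and no embedding of the graph in $M$. Nor do we use stability of quasigeodesics or a local-to-global principle. We have not found a bound linear in $n$ in the literature.

Throughout, $M$ is a closed connected hyperbolic 3-manifold and $n=\operatorname{rank}\pi_1(M)>1$. Graphs are finite and connected, and may have loops and multiple edges. A graph with $V$ vertices and $E$ edges has **rank** $E-V+1$. A map $f:\Gamma\to M$, piecewise smooth on edges, **carries** $\pi_1(M)$ if $f_*:\pi_1(\Gamma)\to\pi_1(M)$ is onto. It is a **carrier graph** if in addition $\Gamma$ has rank $n$. Lengths $\ell$ in $\Gamma$ are those of the image paths in $M$, and $\ell(\Gamma)$ is the sum of the edge lengths. Arcs and circles in $\Gamma$ are understood to be embedded in $\Gamma$, but $f$ need not be injective on them.

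Section 2 constructs the graph and the polygon. Section 3 contains the one geometric estimate we need, and section 4 proves the theorem and its corollary.

## 2. Carrier Graphs of Almost Minimal Length

**Proposition 2.0.** *Suppose $f:\Gamma\to M$ carries $\pi_1(M)$ and is null-homotopic on a circle $C\subset\Gamma$. Deleting the interior of an edge $e$ of $C$ leaves a graph, of rank one less, which still carries $\pi_1(M)$.*

**Proof.** The rest of $C$ joins the ends of $e$, so the graph stays connected and its rank drops by one. Any edge loop can be rerouted along the rest of $C$ wherever it crosses $e$. This does not change the homotopy class of its image. $\square$

Let $\lambda$ be the infimum of the lengths of all carrier graphs. Such graphs exist, since a wedge of $n$ circles can be mapped to a generating set.

**Lemma 2.1.** *There is a carrier graph $f:\Gamma\to M$ with $\ell(\Gamma)<\lambda+\frac14$ which has at most $2n-2$ vertices and maps each edge to a geodesic segment, possibly constant.*

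**Proof.** Start with any carrier graph of length less than $\lambda+\frac14$. Prune edges ending at vertices of valence one until none remain. Since $n>1$, the result is not a circle, so we may erase all vertices of valence two by merging edges. Then homotope the image of each edge to a geodesic, fixing its endpoints. These steps produce a carrier graph and do not increase length. Now $3V\le 2E=2(V+n-1)$, so $V\le 2n-2$. $\square$

We fix this graph for the rest of the paper.

**Lemma 2.2 (Exchange Lemma).** *Let $A\subset\Gamma$ be an arc, and let $p,q\in\mathbb H^3$ be the endpoints of a lift of $f|_A$. If $\sigma$ is a subarc of $A$ lying in one edge, then*
$$\ell(\sigma)<d(p,q)+\tfrac14 .$$

**Proof.** Subdivide $\Gamma$ so that $\sigma$ is an edge and the ends of $A$ are vertices. Attach a new edge between the ends of $A$, and map it to the projection of the geodesic $[p,q]$. The enlarged graph has rank $n+1$ and carries $\pi_1(M)$. The new edge and $A$ form a circle whose image lifts to a loop, and so is null-homotopic. By Proposition 2.0, deleting the interior of $\sigma$ leaves a carrier graph. Hence
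$$\lambda\le \ell(\Gamma)+d(p,q)-\ell(\sigma)<\lambda+\tfrac14+d(p,q)-\ell(\sigma).\qquad\square$$

**Lemma 2.3.** *There are a path $c:\mathbb R\to\Gamma$, crossing one edge on each interval $[i,i+1]$ with $i\in\mathbb Z$, and a periodic lift $h:\mathbb R\to\mathbb H^3$ of $f\circ c$, such that $c$ is injective on every interval $I$ with $\operatorname{diam}h(I)<2\operatorname{inj}(M)$.*

**Proof.** Since $M$ is closed and aspherical, $H_3(\pi_1(M);\mathbb Z/2)\neq0$. Thus $\pi_1(M)$ is not free, and $f_*$ has nontrivial kernel. Represent a nontrivial conjugacy class in the kernel by a cyclically reduced edge loop, and let $c$ run around this loop forever in both directions. Then $c$ is locally injective, and any lift $h$ of $f\circ c$ is periodic.

Suppose $\operatorname{diam}h(I)<2\operatorname{inj}(M)$ but $c$ is not injective on $I$. By local injectivity there is a subinterval $[s,t]\subset I$ on which $c$ runs once around a circle. The points $h(s)$ and $h(t)$ lie over the same point of $M$ and are less than $2\operatorname{inj}(M)$ apart, so they coincide. Hence $f$ is null-homotopic on this circle. By Proposition 2.0, $\pi_1(M)$ is generated by $n-1$ elements, a contradiction. $\square$

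## 3. Geodesics Crossing a Shell

Identify $\mathbb H^3$ with the upper half-space $\{x\in\mathbb R^3:x_3>0\}$, and write $|x|$ for the Euclidean norm. Hyperbolic distance is given by the standard formula
$$\sinh\frac{d(x,y)}2=\frac{|x-y|}{2\sqrt{x_3y_3}}.\tag{1}$$
The hemispheres $S(r)=\{x\in\mathbb H^3:|x|=r\}$ are hyperbolic planes perpendicular to the vertical axis. In particular, the distance between $S(r)$ and $S(4r)$ is $\log4$.

**Lemma 3.0.** *If two geodesic segments joining $S(r)$ to $S(16r)$ cross $S(4r)$ at $p$ and $q$, then $d(p,q)<\log3$.*

**Proof.** Pass to the Klein ball model centered at $(0,0,4r)$. Geodesics are now straight chords, and hyperbolic distance $t$ from the center corresponds to Euclidean distance $\tanh t$. The three planes become flat discs perpendicular to one diameter, with the middle disc passing through the center.

The outer discs are at Euclidean distance $\tanh(\log4)=\frac{15}{17}$ from the center, so they have radius $\frac8{17}$. A chord joining them stays in the solid cylinder they span. Thus $p$ and $q$ lie within Euclidean distance $\frac8{17}=\tanh(\log\frac53)$ of the center, and $d(p,q)\le2\log\frac53<\log3$. $\square$

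## 4. Proof of Main Theorem

**Theorem 4.0.** *If $M$ is a closed hyperbolic 3-manifold and $\operatorname{rank}\pi_1(M)=n>1$, then $\operatorname{inj}(M)<6n$.*

**Proof.** Suppose $\operatorname{inj}(M)\ge6n$, and put $\rho=16^{2n-1}$. Since $e^3>16$, we have $\sinh\operatorname{inj}(M)>\rho$.

Take $c$ and $h$ from Lemma 2.3. The periodic path $h$ has a lowest point $h(t_0)$. After a horizontal translation and a dilation, we may assume that $h(t_0)=(0,0,1)$. Then all of $h$ lies at height at least $1$.

Let $I$ be the component of $\{t:|h(t)|\le\rho\}$ containing $t_0$. By (1), any $x,y\in h(I)$ satisfy $\sinh(d(x,y)/2)\le\rho$. Hence $\operatorname{diam}h(I)<2\operatorname{inj}(M)$, and $c$ is injective on $I$. As $c$ sends integers to vertices, $I$ contains at most $2n-2$ integers. In particular $I$ is a compact interval, and $|h|=\rho$ at both of its ends.

The $2n-1$ open shells
$$\{x: r<|x|<16r\},\qquad r=1,\,16,\,\dots,\,16^{2n-2},$$
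are disjoint, so one of them misses $h(I\cap\mathbb Z)$. Fix this $r$.

Let $v$ be the first time after $t_0$ at which $|h|=16r$, and let $u$ be the last time in $[t_0,v]$ at which $|h|=r$. Then $[u,v]\subset I$, and $h$ maps $(u,v)$ into the chosen shell. So $(u,v)$ contains no integer, and $h([u,v])$ is a geodesic segment joining $S(r)$ to $S(16r)$. It crosses $S(4r)$ at a time $t\in(u,v)$. Running backwards from $t_0$ gives a second such segment, which crosses $S(4r)$ at a time $s\in I$ with $s<t_0$.

Now $c([s,t])$ is an arc in $\Gamma$. Its subarc $\sigma=c([u,t])$ lies in one edge, and the lift $h([u,t])$ joins $S(r)$ to $S(4r)$. Lemmas 2.2 and 3.0 give
$$\log4\le\ell(\sigma)<d\bigl(h(s),h(t)\bigr)+\tfrac14<\log3+\tfrac14 .$$
This is a contradiction, because $\log\frac43>\frac14$. $\square$

**Corollary 4.1.** *Every closed hyperbolic 3-manifold has finite covers whose fundamental groups have arbitrarily large rank.*

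**Proof.** Fix $k>0$. Only finitely many nontrivial conjugacy classes in $\pi_1(M)$ are represented by loops of length at most $12k$. By Malcev's theorem that finitely generated linear groups are residually finite, some normal subgroup of finite index misses all of these classes. The corresponding cover has injectivity radius greater than $6k$. Its fundamental group is torsion-free and not free, so it has rank greater than one. By Theorem 4.0, the rank exceeds $k$. $\square$

**Remark.** Constant curvature is only a convenience. Let $M$ be a closed negatively curved manifold of any dimension at least two, with $\operatorname{rank}\pi_1(M)=n$. In its universal cover put $(x|y)_p=\frac12\bigl(d(p,x)+d(p,y)-d(x,y)\bigr)$. Let $\delta>0$ be a hyperbolicity constant, so that for all $x,y,z,p$,
$$(x|y)_p\ge\min\{(x|z)_p,(z|y)_p\}-\delta.\tag{2}$$
Section 2 holds with $\delta$ in place of $\frac14$. Fix a point $z$, let $o=h(t_0)$ be a point of the polygon farthest from $z$, and replace $\log|x|$ by the 1-Lipschitz function $\phi(x)=(x|z)_o$. On the polygon we have $d(o,x)\le2\phi(x)$, which takes the place of (1).

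To replace Lemma 3.0, suppose $p\in[x,y]$ and $\phi(x)+7\delta=\phi(p)=\phi(y)-7\delta$. The identity $(w|o)_p-(w|z)_p=\phi(p)-\phi(w)$ shows that $(x|o)_p$ and $(y|z)_p$ are at least $7\delta$. Since $(x|y)_p=0$, two applications of (2) give $(o|z)_p\le2\delta$, that is, $d(o,p)\le\phi(p)+2\delta$. If $q$ is another such point with $\phi(q)=\phi(p)$, then (2) gives $(p|q)_o\ge\phi(p)-\delta$, so $d(p,q)\le6\delta$. The proof of Theorem 4.0, with shells of $\phi$-width $14\delta$, now yields $\operatorname{inj}(M)\le28\delta(2n-1)$.
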